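# Merges and Hyperplanes: A (4/3 − 10⁻⁸)-Approximation for Correlation Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Correlation Clustering, every pair of vertices is labeled similar or dissimilar, and we seek a partition that contradicts as few labels as possible. Azizeddin and Kipouridis recently proved that the cluster LP for this problem has integrality gap exactly $4/3$. By adding a semidefinite relaxation they reached $4/3-10^{-63}$, the best ratio known.

We give a polynomial-time $(4/3-10^{-8})$-approximation. The main step is a dichotomy at each vertex of a nearly half-integral LP solution. Either cluster-based rounding can be improved by merging some of its pieces near the vertex, or the vertex is essentially choosing between two clusters, and one hyperplane sign can make the choice. Both effects are linear in the same quantity, so no global structure theorem is needed.

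## 1 Introduction

Correlation Clustering, due to Bansal, Blum, and Chawla [BBC04], asks us to group objects using pairwise judgments that may conflict. Each edge of a complete graph is a $+$edge or a $-$edge. A clustering pays one unit for each $+$edge that it cuts and for each $-$edge that it keeps inside a cluster.

Charikar, Guruswami, and Wirth [CGW05] proved APX-hardness and gave a $4$-approximation. Pivoting on the metric LP led to ratios $2.5$ [ACN08] and $2.06$ [CMSY15], close to the known gap of $2$ for that LP. The Sherali–Adams hierarchy then gave $1.994+\varepsilon$ [CLN22], and preclustering gave $1.73+\varepsilon$ [CLLN23].

Cao et al. [CCL+24] introduced the cluster LP and rounded it within $1.485$. They also proved a lower bound of $4/3$ on its integrality gap, and hardness of approximation below $24/23$ under randomized reductions. The follow-up [CCL+25], which is our starting point, solves and rounds this LP in sublinear time. García-Soriano and Schohn [GS26] improved the rounding to $1.3865$.

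Most recently, Azizeddin and Kipouridis [AK26] rounded the cluster LP within $4/3$ and showed that their analysis is tight only for nearly half-integral solutions. On those solutions they round a semidefinite program, and they obtain $4/3-10^{-63}$ overall. This leaves the question: **How far below the integrality gap of the cluster LP can we go?**

In this work we replace their semidefinite rounding by a different argument, which raises the gain to $10^{-8}$.

**Notation.** The vertex set is $V$, with $n=|V|$, and $E^+,E^-$ are the two classes of edges. We put $\sigma_e=1$ on $E^+$ and $\sigma_e=-1$ on $E^-$. The number $d(u)$ counts $u$ together with its $+$neighbors. The optimal cost is $\mathrm{opt}$. We assume $\mathrm{opt}\ge1$, since the other case is easy to recognize.

### 1.1 Our Results

The cluster LP has a variable $z_S\ge0$ for each nonempty $S\subseteq V$:

$$\min\ \mathrm{obj}(x)=\sum_{e\in E^+}x_e+\sum_{e\in E^-}(1-x_e)\qquad\text{s.t.}\qquad \sum_{S\ni u}z_S=1,\qquad \sum_{S\supseteq\{u,v\}}z_S=1-x_{uv}.$$

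We supplement a solution with a unit *sign vector* for each pair of vertices. The *discrepancy* $\mathrm{disc}$, defined in Section 2, measures how far these vectors are from describing the same correlations as $z$.

**Theorem 1 (Solving the relaxation).** For every constant $\eta>0$, one can compute in polynomial time a cluster LP solution of polynomial support, together with sign vectors, such that with high probability $\mathrm{obj}(x)\le(1+\eta)\,\mathrm{opt}$ and $\mathrm{disc}\le\eta\,\mathrm{opt}$.

**Theorem 2 (Rounding).** Given an explicit cluster LP solution with sign vectors, one can compute in expected polynomial time a clustering of expected cost at most
$$\left(\tfrac43-1.02\cdot10^{-8}\right)\mathrm{obj}(x)+\mathrm{disc}.$$

Choose $\eta$ small enough, repeat the rounding $O(\log n)$ times, and keep the cheapest output. Markov's inequality then gives the main result.

**Corollary 3.** There is a randomized polynomial-time algorithm for Correlation Clustering whose output costs at most $(4/3-10^{-8})\,\mathrm{opt}$ with high probability.

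**Remark.** This falls short of a numerically substantial improvement such as $1.3$, and the running time is polynomial rather than sublinear. Theorem 2 uses the LP rounding of [AK26], stated as Theorem 9, whose proof is computer-assisted. The arguments given here need no computer.

### 1.2 Technical Overview

**Cluster-Based Rounding.** We start from the rounding of [CLLN23, CCL+24], which adapts Kleinberg and Tardos [KT02]. Sets are sampled from $z$ repeatedly, and each vertex joins the first sample that contains it. A $+$edge with $x=1/2$ is cut with probability $2/3$. By [AK26], these *middle* edges are the only ones on which we need to gain.

**Impurity.** Fix a vertex $u$ and draw a set $S\ni u$ from $z$. For middle neighbors $v,w$ of $u$, let $\mu$ be the probability that $S$ contains exactly one of them. Suppose that $\mu(1-\mu)$ is small for most such pairs. Then the membership of one random middle neighbor nearly determines the membership of the others. We call the suitably normalized sum of $\mu(1-\mu)$ the *impurity* of $u$.

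**Gaining from Impure Vertices.** Suppose that $vw$ is a $-$edge with $x_{vw}=1$, and that $x_{uv}=x_{uw}=1/2$. Every sample containing $u$ then contains exactly one of $v,w$. Hence the first sample containing $u$ removes an endpoint of every such $-$edge. In the half-integral case we can therefore merge the pieces of its *later* samples at no cost. Such a merge joins $v$ and $w$ when one sample misses both and a later one separates them. The expected gain is proportional to the impurity.

**Gaining from Pure Vertices.** Each vertex picks a random middle neighbor. A random hyperplane tells it whether to accept only samples that contain this neighbor or only samples that avoid it. If both ends of a middle edge are pure, the edge is kept with probability at least $0.447$, compared with $1/3$. The loss at other vertices is proportional to their impurity, so a mixture of the two algorithms cancels the impurity. Vertices with many close neighbors are treated separately, by merging all their pieces.

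**Relation to Earlier Techniques.** Sign vectors for pairs, their rounding by a hyperplane [GW95], and reference vertices all appear in [AK26]. There the signs define a new signed graph, whose inconsistent triangles must be repaired. Here they only filter the samples that a vertex accepts, so the output is always a clustering. We coordinate choices by min-wise hashing [BCFM00]. Theorem 1 follows the construction of [CCL+24], applied to a sum-of-squares solution and extended from pairs to triples.

## 2 Preliminaries and Preclustering

Fix a cluster LP solution. Write
$$y_{uv}=1-x_{uv},\qquad y_{uu}=1,\qquad y_{uvw}=\sum_{S\ni u,v,w}z_S,\qquad \delta_{uv}=|y_{uv}-\tfrac12|.$$
Note that $|y_{uv}-y_{uw}|\le x_{vw}$. Let $\ell_e$ be the contribution of $e$ to $\mathrm{obj}(x)$. The weights of the sets containing $u$ form a probability distribution. Under it, exactly one of $v,w$ is present with probability
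$$\mu_u(v,w)=y_{uv}+y_{uw}-2y_{uvw}.$$

### 2.1 Samples and Pieces

Each set $S$ emits *samples* according to an independent Poisson process of rate $z_S$. The *piece* of a sample consists of its vertices that lie in no earlier sample. The sets meeting a pair $e$ have total rate $1+x_e$, so $e$ lies within one piece with probability $y_e/(1+x_e)$. The partition into pieces therefore has expected cost
$$\mathrm{CR}=\sum_e c_e,\qquad c_e=\frac{2x_e}{1+x_e}\ \ (e\in E^+),\qquad c_e=\frac{1-x_e}{1+x_e}\ \ (e\in E^-).$$
Since $\sum_Sz_S\le n$, our algorithms need only $O(n\log n)$ samples in expectation.

### 2.2 Types of Pairs and Vertices

Regardless of its sign, a pair is *near* if $y\ge3/4$, *far* if $y\le1/4$, and *middle* otherwise. In addition, a pair is *borderline* if $1/8\le\delta\le3/8$. Let $M$ and $B$ count the middle and the borderline pairs, and put
$$X=\sum_{e\text{ near}}x_e,\qquad F=\sum_{e\text{ far}}y_e,\qquad N=\sum_{e\in E^-}y_e.$$
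We write $B_u,X_u,F_u$ for the same quantities restricted to pairs containing $u$.

Let $\mathcal M_u$ be the set of middle neighbors of $u$, and let $m_u=|\mathcal M_u|$. Let $L_u$ count the vertices that are not far from $u$, including $u$ itself. We call $u$ a *core* vertex if $m_u\le L_u/3$. Define
$$H_u=\sum_{v\in\mathcal M_u}\delta_{uv}.$$
For non-core $u$, define the impurity by the following sum over ordered pairs:
$$I_u=\frac1{m_u}\sum_{v,w\in\mathcal M_u}\mu_u(v,w)\bigl(1-\mu_u(v,w)\bigr).$$

For unit vectors $a,b$, put $\mathrm{dist}(a,b)=(1-\langle a,b\rangle)/2$.

**Definition 4 (Sign vectors).** A system of sign vectors consists of unit vectors $s_{uv}=s_{vu}$ and numbers $\tilde x_{uv}\in[0,1]$ such that

- $\mathrm{dist}$ satisfies the triangle inequality on the vectors $\pm s_{uv}$, and
- $\mathrm{dist}(s_{uv},s_{uw})\le\tilde x_{vw}$ for distinct $u,v,w$.

Its discrepancy with respect to $z$ is
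$$\mathrm{disc}=\sum_e|x_e-\tilde x_e|+\sum_{u\text{ non-core}}\frac1{m_u}\sum_{v,w\in\mathcal M_u}\bigl|\mathrm{dist}(s_{uv},s_{uw})-\mu_u(v,w)\bigr|.$$

### 2.3 Preclustering

**Theorem 5 ([CLLN23, CLP+24]; see [CCL+25, Section 2]).** For every sufficiently small constant $\varepsilon>0$, one can compute in polynomial time a partition of $V$ into *atoms* and a set of *admissible* pairs between atoms. Let $K(u)$ be the atom of $u$, and let $A_u$ be its set of admissible neighbors. With high probability the following hold.

1. $|K(u)|+|A_u|=O_\varepsilon(d(u))$, and $d(v)=\Theta_\varepsilon(d(u))$ for all $v\in K(u)\cup A_u$.
2. $\sum_u|A_u|=O_\varepsilon(\mathrm{opt})$.
3. There is a clustering of cost at most $(1+\varepsilon)\mathrm{opt}$ in which the cluster $C$ of each vertex $u$ satisfies $K(u)\subseteq C\subseteq K(u)\cup A_u$, and either $|C|=1$ or $|C|\ge\varepsilon d(u)$.

## 3 Finding a Cluster LP Solution with Sign Vectors

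We use correlation rounding [BRS11, RT12] in its version for triples [YZ14]. Consider a pseudo-distribution of degree at least a sufficiently large multiple of $\gamma^{-2}$, and any collection of its Boolean variables. Then there are $O(\gamma^{-2})$ of them with the following property. After conditioning on their values, three uniformly random variables of the collection have expected total variation distance at most $\gamma$ from the product of their marginals. These variables can be found by enumeration.

*Proof of Theorem 1.* Fix $\varepsilon\ll\eta$, and then $\gamma$ sufficiently small in terms of $\varepsilon$. Apply Theorem 5.

**The relaxation.** Use Boolean variables $Y_{uv}=Y_{vu}$ for "$u$ and $v$ are together" and $Z_{u,k}$ for "the cluster of $u$ has size $k$". Impose
$$Y_{uv}Y_{uw}(1-Y_{vw})=0,\qquad \sum_kZ_{u,k}=1,$$
$$Z_{u,k}\Bigl(\sum_vY_{uv}-k\Bigr)=0,\qquad Y_{uv}(Z_{u,k}-Z_{v,k})=0.$$
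Also set $Y_{uv}=1$ for $v\in K(u)$, $Y_{uv}=0$ for $v\notin K(u)\cup A_u$, and $Z_{u,k}=0$ for $1<k<\varepsilon d(u)$.

Minimize the clustering cost over the sum-of-squares relaxation of degree $O(\gamma^{-2})$. As usual, we suppress the exponentially small numerical error. We obtain a pseudo-expectation $\tilde{\mathbb E}$ of cost at most $(1+\varepsilon)\mathrm{opt}$.

Let $s_{uv}$ be the Gram vector of $2Y_{uv}-1$. For $|J|\le3$, let $\tilde y_J$ be the pseudo-probability that $J$ lies in one cluster, and put $\tilde x_e=1-\tilde y_e$. Both conditions of Definition 4 hold in the local distributions, and
$$\mathrm{dist}(s_{uv},s_{uw})=\tilde y_{uv}+\tilde y_{uw}-2\tilde y_{uvw}.\tag{1}$$

**The LP solution.** For each $(u,k)$ with $\tilde{\mathbb E}Z_{u,k}>0$, define a random set as follows. Condition on $Z_{u,k}=1$, and apply correlation rounding to $(Y_{uv})_{v\in A_u}$. Then include each $v\in V$ independently with the conditional probability of $Y_{uv}=1$. Let $z$ be the sum of the laws of these sets, with weights $\tilde{\mathbb E}[Z_{u,k}]/k$.

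For $j\in J$, the constraints give
$$\sum_{u,k}\frac1k\,\tilde{\mathbb E}\Bigl[Z_{u,k}\prod_{v\in J}Y_{uv}\Bigr]=\sum_k\frac1k\,\tilde{\mathbb E}\Bigl[Z_{j,k}\Bigl(\sum_uY_{ju}\Bigr)\prod_{v\in J}Y_{jv}\Bigr]=\tilde y_J.$$
Single marginals are preserved by the sampling, so $\sum_{S\ni v}z_S=1$ for every $v$.

The term $(u,k)$ contributes to $y_J-\tilde y_J$ only if $k\ge\varepsilon d(u)$, $J\subseteq K(u)\cup A_u$, and $|J\cap A_u|\ge2$. Before weighting, its errors total at most $\gamma|A_u|^2$ over pairs and at most $\gamma|A_u|^2(|A_u|+|K(u)|)$ over triples. By Theorem 5,
$$\sum_e|y_e-\tilde y_e|=O_\varepsilon(\gamma)\,\mathrm{opt},\qquad \sum_{u,v,w\text{ distinct}}\frac{|y_{uvw}-\tilde y_{uvw}|}{d(u)}=O_\varepsilon(\gamma)\,\mathrm{opt}.\tag{2}$$

To obtain polynomial support, replace each law by polynomially many independent draws, divide all weights by $1+\gamma n^{-5}$, and restore feasibility with singletons. With high probability each $y_J$ changes by $O(\gamma n^{-5})$, so (2) still holds. In particular, $\mathrm{obj}(x)\le(1+\eta)\mathrm{opt}$.

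**The discrepancy.** The first sum in $\mathrm{disc}$ is bounded by (2). By (1) and (2), the non-core vertices with $m_u\ge\sqrt\gamma\,d(u)$ contribute $O_\varepsilon(\sqrt\gamma)\,\mathrm{opt}$ to the second sum.

Any other non-core vertex contributes at most $m_u<\sqrt\gamma\,d(u)$. Here $d(u)$ is at most $3m_u$ plus the number of far $+$edges at $u$. Middle pairs and far $+$edges have $\ell_e\ge1/4$, so these vertices contribute $O(\sqrt\gamma)\,\mathrm{obj}(x)$ in total. ∎

## 4 Merging Pieces

**Algorithm 1 (Merging).**

1. Generate the samples and their pieces.
2. Give each vertex an independent exponential *rank* of rate $1$. The *label* of a sample is its vertex of least rank.
3. Put $\tau_u=1/\max\{L_u,3m_u\}$. A non-core vertex $u$ is *on* if its rank is at most $\tau_u$. A core vertex is on if, in addition, an independent coin of bias $1/4$ succeeds.
4. For each $u$ that is on, unite the pieces of the samples labeled $u$. If $u$ is non-core, leave out the first sample that contains $u$.

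**Lemma 6.** The expected cost of Algorithm 1 is at most
$$\mathrm{CR}-\sum_{u\text{ non-core}}\Bigl(\frac{I_u}{153}-0.07H_u\Bigr)-\sum_{u\text{ core}}\bigl(0.0027m_u-0.313H_u\bigr)+0.21X+1.08F+1.25N.$$

### 4.1 The Probability of a Merge

For a vertex $u$ and a pair $vw$, which may contain $u$, abbreviate
$$p=y_{uv},\quad p'=y_{uw},\quad t=y_{uvw},\quad a=1-p-p'+t,\quad q=1+x_{vw},\quad \tau=\tau_u.$$
Thus $a$ is the weight of the sets that contain $u$ and miss both $v$ and $w$.

The probability that $u$ has the least rank in a given set of $k$ vertices containing it, and that this rank is at most $\tau$, is
$$\omega_u(k)=\int_0^\tau e^{-kr}\,dr\le\min\{\tau,1/k\}.$$
Define
$$W_u(vw)=\sum_{\substack{S\ni u,v\\ S\not\ni w}}\ \sum_{S'\ni u,w}z_Sz_{S'}\,\omega_u(|S\cup S'|)\ +\ (\text{the same with }v,w\text{ exchanged}).$$

The first sample meeting $vw$ is $S$ with probability $z_S/q$. If it misses $w$, then the first sample containing $w$ is $S'$ with probability $z_{S'}$. Independently of these two sets, some sample containing $u$ precedes both with probability $a/(q+a)$.

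Hence $v$ and $w$ lie in different pieces that are united by $u$ with probability $W_u(vw)\chi_u(vw)$, where
$$\chi_u(vw)=\frac1{4q}\quad(u\text{ core}),\qquad \chi_u(vw)=\frac{a}{q(q+a)}\quad(u\text{ non-core}).$$
These events are disjoint for different $u$. So the expected cost is exactly
$$\mathrm{CR}-\sum_u\sum_{vw}\sigma_{vw}\,\chi_u(vw)\,W_u(vw).\tag{3}$$

**Claim 7.** The following bounds hold.

- (i) $\sum_uW_u(vw)\le2x_{vw}$ and $\sum_wW_u(vw)\le2y_{uv}$.
- (ii) $W_u(vw)\le\tau/2$.
- (iii) $W_u(vw)\ge0.63\,\tau\bigl((p-t)p'+(p'-t)p\bigr)-0.54\,\tau^2F_u$.

*Proof.* For (i), use $\omega_u(k)\le1/k$ and note that the vertex being summed over lies in $S\cup S'$.

The total weight of the pairs $(S,S')$ in the definition is $(p-t)p'+(p'-t)p$. With $r=p+p'$ we have $t\ge(r-1)_+$. So this weight is at most $r^2/2-r(r-1)_+\le1/2$, which gives (ii).

For (iii), let $f(S)$ count the vertices of $S$ that are far from $u$. Then $|S\cup S'|\le1/\tau+f(S)+f(S')$. Since $\omega_u$ is convex and decreasing, its tangent at $1/\tau$ gives
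$$\omega_u(|S\cup S'|)\ge(1-1/e)\tau-(1-2/e)\tau^2\bigl(f(S)+f(S')\bigr).$$
In each of the two double sums, the weighted total of $f(S)+f(S')$ is at most $(p+p'-t)F_u\le F_u$. ∎

### 4.2 Proof of Lemma 6

Pairs with $x_{vw}=0$ do not contribute to (3). For the others, put $\gamma_{vw}=5y_{vw}/(8x_{vw})$ on $-$edges and $\gamma_{vw}=0$ on $+$edges. By Claim 7(i), the double sum in (3) is at least $\sum_uG_u-1.25N$, where
$$G_u=\sum_{vw}\bigl(\sigma_{vw}\chi_u(vw)+\gamma_{vw}\bigr)W_u(vw).$$
We bound each $G_u$ from below. In what follows $x,y,\sigma,\chi,\gamma$ refer to the pair $vw$. We use $t\le y$ and $q^2\ge4x$, as well as
$$\frac1{q^2}\le\frac14+\frac y{q^2}.\tag{4}$$

**Non-core vertices.** Here $\tau=1/(3m_u)$. First let $v,w\in\mathcal M_u$. Write $\mu=\mu_u(v,w)$, $\Delta=\delta_{uv}+\delta_{uw}\le1/2$, and $k=1-p-p'$. Then $|k|\le\Delta$, $a=t+k$, and $1-\mu=2t+k$. We claim that
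$$\sigma\chi+\gamma\ge\frac{1-\mu-3\Delta}8.\tag{5}$$

For a $+$edge, $q\le2$ and $q+a\le2+k$. Considering the two signs of $k$ separately, we get
$$\chi\ge\frac{1-\mu+k}{4(2+k)}\ge\frac{1-\mu-\Delta}8.$$
For a $-$edge, (4) gives
$$\chi+\frac{1-\mu}8\le\frac{\Delta+y}{q^2}+\frac{\Delta+2y}8\le\frac{3\Delta}8+\frac{3y}{2q^2}+\frac y4\le\frac{3\Delta}8+\gamma.$$
This proves (5).

We have $(p-t)p'+(p'-t)p\ge\mu(1/2-\Delta)$. Apply Claim 7(iii) to the term $(1-\mu)/8$ in (5), and Claim 7(ii) to the term $-3\Delta/8$. The pair contributes at least
$$\frac{0.63\,\tau}{16}\,\mu(1-\mu)-0.21\,\tau\Delta-\frac{0.54}8\,\tau^2F_u.$$
The sum over unordered pairs in $\mathcal M_u$ is at least $I_u/153-0.07H_u-0.04F_u$.

Among the remaining pairs, $+$edges contribute nonnegatively. On a $-$edge, (4) gives
$$\chi\le\frac{k_++y}{q^2}\le\frac{k_+}4+\frac{2y}{q^2}\le\frac{k_+}4+\gamma.$$
For these pairs, $k=1-p-p'$ is positive only if $v$ or $w$ is far from $u$. By Claim 7(i), they contribute at least $-F_u/2$ in total. Therefore
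$$G_u\ge I_u/153-0.07H_u-0.54F_u.$$

**Core vertices.** Here $\tau=1/L_u$, so $\tau m_u\le1/3$. Put $\phi=\min\{1,\,-1+4(p+p'-1)_+\}$. We claim that $\sigma\chi+\gamma\ge\phi/8$ for every pair. On a $+$edge this follows from $\chi\ge1/8$. On a $-$edge,
$$-\chi+\gamma=-\frac18-\frac y{8q}+\gamma\ge\frac{-1+4y}8,$$
and $y\ge(p+p'-1)_+$.

There are four kinds of pairs.

- Pairs with a vertex far from $u$ contribute at least $-F_u/4$, by Claim 7(i).
- Pairs of near vertices have $\phi=1$ and contribute nonnegatively.
- Pairs of middle vertices contribute at least $-\tau m_u^2/32\ge-m_u/96$, by Claim 7(ii).
- If $v$ is near and $w$ is middle, then $\phi\ge1-4(x_{uv}+\delta_{uw})$ and
$$(p-t)p'\ge(p-p')p'\ge\tfrac14-\tfrac34(x_{uv}+\delta_{uw}).$$

By Claim 7, a pair of the last kind contributes at least
$$\tfrac18\bigl(0.1575\,\tau-2.5\,\tau(x_{uv}+\delta_{uw})-0.54\,\tau^2F_u\bigr).$$
There are $(L_u-m_u)m_u\ge2m_u/(3\tau)$ such pairs. Since $0.105/8-1/96>0.0027$, we obtain
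$$G_u\ge0.0027m_u-0.313H_u-0.105X_u-0.54F_u.$$

Summing over $u$, with $\sum_uX_u=2X$ and $\sum_uF_u=2F$, proves the lemma. ∎

## 5 Filtering Samples with a Hyperplane

**Algorithm 2 (Filtering).**

1. Draw $\xi$ uniformly from $[1/6,1/3]$. Call $u$ *active* if $m_u/L_u>\xi$.
2. Order $V$ uniformly at random. For active $u$, let its *reference* $r(u)$ be the first vertex of $\mathcal M_u$.
3. Draw a standard Gaussian vector $g$. If $\langle g,s_{u\,r(u)}\rangle>0$, an active vertex $u$ *accepts* the sets $S\ni u$ that contain $r(u)$. Otherwise it accepts the sets $S\ni u$ that avoid $r(u)$. An inactive vertex accepts every set containing it.
4. Generate the samples. Each vertex joins the first sample that it accepts.

Non-core vertices are always active, and every vertex accepts sets of total weight at least $1/4$. If $v$ and $w$ accept the families $\mathcal A_v$ and $\mathcal A_w$, then they are separated with probability
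$$z(\mathcal A_v\triangle\mathcal A_w)\,/\,z(\mathcal A_v\cup\mathcal A_w).\tag{6}$$

Unit vectors with $\mathrm{dist}=\rho$ receive different signs with probability $\frac2\pi\arcsin\sqrt\rho$. We use the standard estimates
$$\tfrac2\pi\arcsin\sqrt\rho\le\min\{\sqrt\rho,\ \rho+0.106\}.\tag{7}$$
For the second one, the largest difference is $0.1052\ldots$, attained at the smaller root of $\rho(1-\rho)=1/\pi^2$.

**Lemma 8.** The expected cost of Algorithm 2 is at most
$$\mathrm{CR}-0.103M+2.2\sum_{u\text{ non-core}}I_u+0.447\sum_{u\text{ core}}m_u+1.04\sum_uH_u+12B+133X+F+2N+125\,\mathrm{disc}.$$

*Proof.* We bound the *excess* of each edge $e=vw$, meaning its expected cost minus $c_e$.

**Negative edges and far positive edges.** An active vertex uses each of its two families with probability $1/2$, and each has weight at least $1/4$. So the sample joined by $v$ contains $w$ with probability at most $2y_e$. The same bound holds when $v$ is inactive. Thus a $-$edge has excess at most $1.5y_e$. A far $+$edge has excess at most $1-c_e\le y_e$.

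**Middle positive edges.** Suppose first that $v$ and $w$ are non-core, and fix their references. Let $\mu_v=\mu_v(r(v),w)$ and $\beta_v=\min\{\mu_v,1-\mu_v\}$. Put $o_v=1$ if $\mu_v\le1/2$, and $o_v=-1$ otherwise.

Let $\mathcal A_v$ be the family that $v$ accepts when $\langle g,o_vs_{v\,r(v)}\rangle>0$. It differs from the family of all sets containing $v$ and $w$ in weight exactly $\beta_v$. Moreover,
$$\mathrm{dist}(o_vs_{v\,r(v)},s_{vw})\le\beta_v+\epsilon_v,\qquad\text{where }\epsilon_v=\bigl|\mathrm{dist}(s_{v\,r(v)},s_{vw})-\mu_v\bigr|.$$
Define the same objects for $w$. By the triangle inequality and (7), the probability $\Gamma$ that $v$ accepts $\mathcal A_v$ and $w$ accepts $\mathcal A_w$ satisfies
$$\tfrac12\ \ge\ \Gamma\ \ge\ 0.447-\tfrac12(\beta_v+\beta_w+\epsilon_v+\epsilon_w).$$

Put $\bar\delta=(\delta_{v\,r(v)}+\delta_{w\,r(w)})/2$, and let $h\le1$ be the ratio (6). Its numerator is at most $\beta_v+\beta_w$, and its denominator is at least $1/2-\bar\delta$. Hence $\Gamma h\le h/2\le\beta_v+\beta_w+\bar\delta$. The edge is therefore kept with probability at least
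$$0.447-1.5(\beta_v+\beta_w)-\bar\delta-\tfrac12(\epsilon_v+\epsilon_w).$$

This bound remains valid when each $1.5\beta$ is replaced by $2.2\beta(1-\beta)=2.2\mu(1-\mu)$. If both values of $\beta$ are below $0.3$, the replacement only weakens the bound. Otherwise the new bound is negative.

On middle $+$edges, convexity gives $1-c_e=y_e/(2-y_e)\le1/3+1.07\delta_e$. If an endpoint is a core vertex, we simply count the edge as cut.

Each $r(v)$ is uniform in $\mathcal M_v$. Also, at most $4N$ middle pairs are $-$edges. Taking expectations and summing, the total excess of the middle $+$edges is at most
$$-0.113(M-4N)+2.2\sum_{u\text{ non-core}}I_u+0.447\sum_{u\text{ core}}m_u+1.04\sum_uH_u,$$
plus half of the second sum in $\mathrm{disc}$.

**Near positive edges.** If $x_e\ge1/8$, the cost is at most $8x_e$. So assume that $x_e<1/8$ and $L_v\ge L_w$.

Let $k$ count the vertices $u$ for which $uv$ and $uw$ have different types among near, middle and far. For such a vertex both pairs are borderline, because $|y_{uv}-y_{uw}|<1/8$. Thus $k\le\min\{B_v,B_w\}$.

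Let $m'$ count the vertices that are middle for both $v$ and $w$, and let $n'$ count those that are near for both. Both $m_v/L_v$ and $m_w/L_w$ lie in the interval $[m'/L_v,\ 1-n'/L_v]$, whose length is at most $k/L_v$. There are now four ways to cut the edge.

1. Exactly one endpoint is active. This has probability at most $6k/L_v$.
2. Both are active and their references differ. This requires $m_v>L_v/6$, and has probability at most $k/m_v\le6k/L_v$.
3. Both are active, their references agree, and their signs differ. By (7), this has probability at most $\sqrt{\tilde x_e}\le1/500+125\tilde x_e$.
4. They use the same acceptance rule and the samples separate them. By (6), this has probability at most $2x_e/(1/4)=8x_e$.

The first two bounds add up to at most $6(B_v/L_v+B_w/L_w)$. Over all near edges this totals at most $6\sum_uB_u=12B$.

A vertex that can be active has fewer than $5m_u$ near neighbors. So the third case concerns at most $5M$ edges. The near $+$edges therefore have total excess at most
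$$12B+0.01M+133X+125\sum_e|x_e-\tilde x_e|.$$

Adding the bounds for all kinds of edges proves the lemma. ∎

## 6 Combining the Rounding Algorithms

### 6.1 Two-Phase Rounding

Put $\lambda=\frac23\ln\frac{16}7=0.551119\ldots$. The following is contained in [AK26, (3.2), (4.2), (4.3)].

**Theorem 9 ([AK26]).** There are budgets $b_e$, depending only on $\sigma_e$ and $x_e$, with these properties.

1. Every explicit cluster LP solution can be rounded in expected polynomial time with expected cost at most $\sum_eb_e$.
2. For a $+$edge with $x\le5/6$, we have $b_e=x\bigl(\frac43+\frac87(x-\frac12)+\frac8{25}(x-\frac12)^2\bigr)$.
3. The slack
$$\mathrm{sl}_e=\tfrac43\ell_e-c_e-e^{-\lambda(1+x_e)}(b_e-c_e)$$
is at least $10^{-4}x_e\delta_e^2$ on $+$edges and at least $10^{-4}y_e$ on $-$edges.

Their *two-phase rounding with time $T$* outputs the pieces of the samples that arrive by time $T$. It then applies item 1 to the restriction of $z$ to the remaining vertices. An edge survives the first phase with probability $e^{-T(1+x_e)}$, so the expected cost is at most
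$$\sum_e\Bigl(c_e+e^{-T(1+x_e)}(b_e-c_e)\Bigr).\tag{8}$$

We need a sharper estimate of the slack on $+$edges.

**Lemma 10.** For a $+$edge, $\mathrm{sl}_e\ge10^{-4}x_e$ if $x_e\le1/4$, and $\mathrm{sl}_e\ge\delta_e^2/450$ if $1/4\le x_e\le5/6$.

*Proof.* Put $\theta=x-1/2$. We have $\frac43x-c_e=\frac{4x\theta}{3(1+x)}$ and $e^{-\lambda(1+x)}=\frac7{16}e^{-\lambda\theta}$. Substituting item 2 gives
$$\mathrm{sl}_e=\frac{4x\theta^2}{3(1+x)}\,e^{-\lambda\theta}\,h(\theta),\qquad h(\theta)=\frac{e^{\lambda\theta}-1}\theta-\frac{213}{400}-\frac{21}{200}\theta,$$
where $h$ is extended continuously to $\theta=0$.

For $r\ge-0.28$, Taylor's theorem gives $(e^r-1)/r\ge1+r/2+0.155r^2$. Hence $h(\theta)\ge0.0186$ for $\theta\ge0$, and on $[-1/2,0]$,
$$h(\theta)\ge0.01861+0.04687\,\theta+0.0259\,\theta^2.$$
This quadratic is increasing on $[-1/2,0]$. It exceeds $0.0016$ at $-1/2$ and $0.0085$ at $-1/4$. Therefore:

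- For $x\le1/4$, we get $\mathrm{sl}_e\ge\frac{16}{15}\cdot\frac x{16}\cdot0.0016\ge10^{-4}x$.
- For $1/4\le x\le1/2$, we get $\mathrm{sl}_e\ge\frac4{15}\cdot0.0085\,\theta^2\ge\theta^2/450$.
- For $1/2\le x\le5/6$, we get $\mathrm{sl}_e\ge\frac49\cdot0.83\cdot0.0186\,\theta^2\ge\theta^2/450$. ∎

### 6.2 Wrap-Up: Proof of Theorem 2

Let $C_1$ and $C_2$ be the expected costs of Algorithms 1 and 2. Add $340$ times the bound of Lemma 6 to the bound of Lemma 8.

The impurity terms can be dropped, since $340/153>2.2$. Each core vertex retains a gain of $(0.918-0.447)m_u>0.2m_u$. The coefficient of $H_u$ is at most $25$ at non-core vertices and at most $108$ at core vertices.

For $\delta\le1/4$, put $\psi(\delta)=\min\{15625\,\delta^2,\ 27\}$. By the inequality of arithmetic and geometric means,
$$25\delta\le0.01+\psi(\delta),\qquad 108\delta\le0.2+\psi(\delta).$$
Using $\sum_um_u=2M$, we conclude that
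$$340\,C_1+C_2\le341\,\mathrm{CR}+\sum_eR_e+125\,\mathrm{disc},\tag{9}$$
where, with brackets denoting indicators,
$$R_e=\bigl(2\psi(\delta_e)-0.083\bigr)[\text{middle}]+12\,[\text{borderline}]+205\,x_e[\text{near}]+369\,y_e[\text{far}]+427\,y_e[e\in E^-].$$

Let $\nu=6.8\cdot10^{-8}$, and define $\kappa$ by $e^{-3\kappa/2}=1-341\nu$. The final algorithm runs

- Algorithm 1 with probability $340\nu$,
- Algorithm 2 with probability $\nu$, and
- two-phase rounding with time $\lambda-\kappa$ otherwise.

By (8) and (9), its expected cost is at most $125\nu\,\mathrm{disc}$ plus the sum over all edges of
$$\tfrac43\ell_e+\bigl(e^{\kappa(x_e-1/2)}-1\bigr)\bigl(\tfrac43\ell_e-c_e\bigr)-e^{\kappa(x_e-1/2)}\,\mathrm{sl}_e+\nu R_e.$$

We have $|e^{\kappa(x_e-1/2)}-1|\le230\,\nu\,\delta_e$. Also, $|\frac43\ell_e-c_e|$ is at most $\frac43x_e\delta_e$ on $+$edges and at most $\frac56y_e$ on $-$edges. So the second term is at most $\nu T_e$, where $T_e=307\,x_e\delta_e^2$ on $+$edges and $T_e=96\,y_e$ on $-$edges.

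Since $e^{\kappa(x_e-1/2)}/\nu\ge1.469\cdot10^7$, it remains to check that
$$R_e+T_e+0.15\,\ell_e\ \le\ 1.469\cdot10^7\,\mathrm{sl}_e.\tag{10}$$
The table bounds the left side from above, and the right side from below using Theorem 9 and Lemma 10.

| Edge | Left side of (10) | Right side of (10) |
|---|---|---|
| $-$, far | $(96+369+427+97)\,y$ | $1469\,y$ |
| $-$, middle | $(216+48+427+97)\,y$ | $1469\,y$ |
| $-$, near | $(16+69+427+97)\,y$ | $1469\,y$ |
| $+$, near | $(96+205+78)\,x$ | $1469\,x$ |
| $+$, middle | $(31250+768+307+1)\,\delta^2$ | $32600\,\delta^2$ |
| $+$, $\frac34\le x\le\frac56$ | $105+307\delta^2\le1987\,\delta^2$ | $32600\,\delta^2$ |
| $+$, $x>\frac56$ | $74+307x\delta^2\le1107\,x\delta^2$ | $1469\,x\delta^2$ |

Here we used that a borderline pair has $x,y,\delta\ge1/8$. For middle $+$edges we also used $0.15x\le0.075+0.15\delta\le0.083+\delta^2$. In the last row we used $x\delta^2>5/54$.

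Thus (10) holds for every edge, and the expected cost is at most
$$\left(\tfrac43-0.15\,\nu\right)\mathrm{obj}(x)+125\,\nu\,\mathrm{disc}\ \le\ \left(\tfrac43-1.02\cdot10^{-8}\right)\mathrm{obj}(x)+\mathrm{disc}.\qquad∎$$
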